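\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assertion}{Assertion}
\newtheorem*{twist}{Moser's twist theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\title{Unbounded solutions of Duffing equations with oscillating
nonlinearities under the Lazer--Leach condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Wang, Piao and Wang (arXiv:1312.1842) states that the
Lazer--Leach condition makes all solutions of
$\ddot x+n^2x+g(x)+\psi'(x)=p(t)$ bounded, where $g$ is bounded and $\psi$, $p$
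are periodic. We show that this statement is false. For instance,
$\ddot x+x+\arctan x+\sin4x=\cos t$ has a solution whose amplitude grows like
$t^{6/11}$. In our examples the resonant Fourier coefficient of $p$ can have any
nonzero size that the condition allows. When this coefficient vanishes the
statement is true, and we give a short proof under weaker hypotheses.

\medskip\noindent{\it Keywords}: Duffing equation; resonance; oscillating
nonlinearity; unbounded solution; invariant curve.

\noindent{\it Mathematics Subject Classification}: 34C11, 34C15, 70H08.
\end{abstract}

\section{Introduction and the main results}

A harmonic oscillator forced at its own frequency has no bounded motion. It is a
classical problem to decide when a bounded nonlinearity can stop this growth. We
consider
\begin{equation}\label{eq}
\ddot x+n^2x+g(x)+\psi'(x)=p(t),\qquad n\in\mathbb N^+,
\end{equation}
where $p$ is $2\pi$-periodic, $\psi$ is periodic, and $g$ has finite limits
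$g(\pm\infty)$.

In 1969, Lazer and Leach \cite{LL} obtained a periodic solution for $\psi=0$
from the inequality
\begin{equation}\label{LL}
\Big|\int_0^{2\pi}p(t)e^{int}\,dt\Big|<2\,\big|g(+\infty)-g(-\infty)\big|.
\end{equation}
In 1996, Alonso and Ortega \cite{AO} showed that the opposite strict inequality
forces large solutions to be unbounded, whether or not $\psi$ is present. For
$\psi=0$, the boundedness of all solutions under \eqref{LL} was established by
Ortega \cite{Or} for a piecewise linear $g$, and by Liu \cite{Liu} for smooth $g$
with decaying derivatives. Related boundedness results for semilinear equations
are in \cite{JPW,XW}.

In 2013, Wang, Piao and Wang stated the following extension of Liu's theorem.
All our references to their paper are to the arXiv text.

\begin{assertion}[{\cite[Theorem 1.1]{WPW}}]
Let $g,\psi'\in C^{18}$ and $p\in C^{14}$, with $\psi$ of mean zero, and let
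$x^kg^{(k)}(x)\to0$ as $|x|\to\infty$ for $1\le k\le18$. If \eqref{LL} holds,
then $\sup_{t\in\mathbb R}(|x(t)|+|\dot x(t)|)<\infty$ for every solution of
\eqref{eq}.
\end{assertion}

\begin{remark}
The range printed in \cite{WPW} is $0\le k\le18$. The case $k=0$ would give
$g(\pm\infty)=0$, which contradicts \eqref{LL} and makes the statement vacuous.
The intended range is $k\ge1$, as the authors' account of Liu's theorem shows.
\end{remark}

Our aim was a simpler proof of the Assertion. No such proof is given here,
because the Assertion is false.

\begin{theorem}\label{A}
Let $n\in\mathbb N^+$, $0<b<1$ and $\eps\ne0$. Then \eqref{eq} with
\begin{equation}\label{data}
g(x)=n^2\arctan x,\qquad \psi(x)=-\frac{n^2\eps b}{2}\cos\frac{2x}{b},\qquad
p(t)=2n^2b\cos nt
\end{equation}
has a solution such that, for some constants $c,C>0$ and all large $t$,
\[
c\,t^{6/11}\le|x(t)|+|\dot x(t)|\le C\,t^{6/11}.
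\]
\end{theorem}

The functions \eqref{data} satisfy every hypothesis of the Assertion. They are
analytic, $\psi$ has mean zero, $g^{(k)}(x)=O(|x|^{-k-1})$ for $k\ge1$, and
\eqref{LL} reads $2\pi n^2b<2\pi n^2$.

\begin{example}
For $n=1$, $b=\frac12$ and $\eps=1$ the equation is
$\ddot x+x+\arctan x+\sin4x=\cos t$.
\end{example}

The Assertion does hold when the forcing has no resonant harmonic. In that case
neither periodicity of $\psi$ nor decay of the derivatives of $g$ is needed.

\begin{theorem}\label{B}
Let $f\in C^{10}(\mathbb R)$ be bounded together with its first ten derivatives.
Suppose that the limits $f_\pm=\lim_{x\to\pm\infty}\frac1x\int_0^xf$ exist and
are different. If $p\in C^9(\mathbb R/2\pi\mathbb Z)$ and
$\int_0^{2\pi}p(t)e^{int}dt=0$, then every solution of
$\ddot x+n^2x+f(x)=p(t)$ satisfies
$\sup_{t\in\mathbb R}(|x(t)|+|\dot x(t)|)<\infty$.
\end{theorem}

Taking $f=g+\psi'$, for which $f_\pm=g(\pm\infty)$, we see how far \eqref{LL}
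must be strengthened.

\begin{corollary}
Fix $n$ and $b\in[0,1)$, and restrict the Assertion to equations for which the
left side of \eqref{LL} is $b$ times the right side. The restricted statement is
true if and only if $b=0$.
\end{corollary}

\begin{remark}
The argument of \cite{WPW} breaks down in the proof of Lemma 4.7, in
Subsection 4.4. There a derivative of $R_6(N+P,t_6,\theta)$, of order $k$ in
$I_6$ and order $l$ in $t_6$, is expanded by the chain rule. A term with $\nu$
factors that are derivatives of $N$ is bounded by $CI_6^{-1/2-\nu+2\nu-k}$, and
then by $CI_6^{-1/2}$. The last step needs $\nu\le k$, but $\nu$ can be as large
as $k+l$. Already for $\partial_{h_6}R_6\cdot\partial_{t_6}N$ the bound is only
$CI_6^{1/2}$. If $\int_0^{2\pi}pe^{int}dt\ne0$, then $\partial_{t_6}N$ really has
order $I_6^2$. We do not discuss the other theorem of \cite{WPW}, which concerns
equality in \eqref{LL} with $\psi'=0$.
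\end{remark}

Let us describe the idea of Theorem \ref{A}. At a large amplitude $r$ the term
$\psi'$ acts mainly at the turning points. Each of them changes an adiabatic
invariant by about $r^{-1/2}\sin(\omega r-\frac\pi4)$, where $\omega=2/b$. These
kicks cancel, except when the amplitude changes by nearly a whole period of
$\psi$ from one turning point to the next. For the data \eqref{data} this happens
exactly where the amplitude changes fastest. About $r^{2/3}$ consecutive kicks
then add up to a jump of order $r^{1/6}$. The intermediate value theorem lets us
make all the jumps positive.

Jumps of this kind are known as scattering on resonance; see Neishtadt and
Vasiliev \cite{NV}, and \cite{IN} for their role in acceleration. Following large
orbits through a long loop to reach a non-integrable return map is also the
strategy of Dolgopyat and Fayad \cite{DF}. Our nested interval argument is a
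topological form of the anti-integrable limit \cite{AA}. For Theorem \ref{B} we
borrow the exchange of time and angle (see \cite{Le}). From \cite{WPW} we take
the rotating frame and the use of the mean value theorem to locate a twist. No
lemma of \cite{WPW} is used.

Section \ref{s2} computes the map between turning points, Section \ref{s3} sums
the kicks, and Section \ref{s4} completes the proof of Theorem \ref{A}.
Section \ref{s5} proves Theorem \ref{B} and can be read on its own. The Appendix
recalls an elementary inequality for exponential sums.

\section{Turning-point coordinates}\label{s2}

If $x(t)$ solves the equation of Theorem \ref{A} for $n=1$, then $x(nt)$ solves
it for general $n$. So it suffices to study
\begin{equation}\label{E}
\ddot x+x+f(x)=2b\cos t,\qquad f(x)=\arctan x+\eps\sin\omega x,\qquad
\omega=\frac2b .
\end{equation}
We write $A\asymp B$ for $cB\le A\le CB$ with $c,C>0$. In Sections
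\ref{s2}--\ref{s4}, all constants and the meaning of ``large'' depend only on
$b$, $\eps$ and the indicated norms of a test function $\chi$. We use the
classical formulas \cite{Wa} for the Bessel function,
\begin{equation}\label{bessel}
J_1(z)=\frac2\pi\int_0^{\pi/2}\sin(z\cos\theta)\cos\theta\,d\theta
=\sqrt{\frac2{\pi z}}\,\sin\Big(z-\frac\pi4\Big)+O(z^{-3/2})\quad(z\to+\infty).
\end{equation}

For large $\xi$, consider the solution with $x(t_0)=\xi$ and $\dot x(t_0)=0$ at
$t_0=-\pi/2$. Let $t_0<t_1<\cdots$ be the successive zeros of $\dot x$, and put
\[
r_j=(-1)^jx(t_j),\qquad\sigma_j=j\pi-t_j,\qquad Z_j=\pi\eps J_1(\omega r_j),
\qquad a(\sigma)=1-b\cos\sigma .
\]
Note that $a\asymp1$, and that $Z_j=O(r_j^{-1/2})$ for large $r_j$.

\begin{lemma}\label{step}
If $r_j$ is large, then $t_{j+1}$ exists, $(r_{j+1},\sigma_{j+1})$ depends
continuously on $(r_j,\sigma_j)$, and
\begin{align}
r_{j+1}-r_j&=-\pi b\sin\sigma_j+O(r_j^{-1}),\label{dr}\\
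r_j(\sigma_{j+1}-\sigma_j)&=\pi a(\sigma_j)+\tfrac12(Z_j+Z_{j+1})+O(r_j^{-1}).
\label{ds}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{E} is invariant under $x(t)\mapsto-x(t+\pi)$. So we may take
$j=0$, with $t_0$ arbitrary. Write $r=r_0$ and $u(t)=2b\cos t-f(x(t))$.

\emph{Step 1.} Since $u$ is bounded, variation of constants gives
\[
x=r\cos(t-t_0)+O(1),\qquad\dot x=-r\sin(t-t_0)+O(t-t_0)\qquad(0\le t-t_0\le4).
\]
Hence $t_1=t_0+\pi+O(r^{-1})$ and $r_1=r+O(1)$. Both $t_0$ and $t_1$ are simple
zeros of $\dot x$, because $\ddot x=-x+u$. This gives the continuity. On
$[t_0,t_1]$ the function $x$ decreases, and it vanishes at one point $t'$.

\emph{Step 2.} On $[t_0,t']$ we have $0\le x\le r$ and
\[
\dot x^2+x^2-r^2=2\int_{t_0}^tu\dot x\,dt=O(r-x).
\]
Therefore $\dot x^2=(r^2-x^2)(1+O(r^{-1}))$. Writing $x=r\cos\theta$ with
$0\le\theta\le\pi/2$, we get $\dot\theta=1+O(r^{-1})$. As $f$ is bounded,
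changing the variable from $t$ to $\theta$ yields
\[
\int_{t_0}^{t'}f(x)e^{it}dt=e^{it_0}F(r)+O(r^{-1}),\qquad
F(r):=\int_0^{\pi/2}f(r\cos\theta)e^{i\theta}d\theta .
\]
The same argument backwards from $t_1$, with $x=-r_1\cos\theta$ and $f$ odd,
shows that the integral over $[t',t_1]$ is
$e^{it_0}\overline{F(r_1)}+O(r^{-1})$.

\emph{Step 3.} Integrate $\frac d{dt}\big((x+i\dot x)e^{it}\big)=iue^{it}$ over
$[t_0,t_1]$. The forcing contributes $i\pi b+O(r^{-1})$. Multiplying by
$e^{i\sigma_0}=e^{-it_0}$, we obtain
\[
r_1e^{-i(\sigma_1-\sigma_0)}-r
=i\pi be^{i\sigma_0}-i\big(F(r)+\overline{F(r_1)}\big)+O(r^{-1}).
\]
The left side is $r_1-r-ir(\sigma_1-\sigma_0)+O(r^{-1})$. The function
$\operatorname{Im}F(r)=\frac1r\int_0^rf$ has derivative $O(r^{-1})$, so
$\operatorname{Im}F(r)-\operatorname{Im}F(r_1)=O(r^{-1})$. From \eqref{bessel}
and $0<\frac\pi2-\arctan y\le\frac1y$ for $y>0$, we get
$\operatorname{Re}F(r_j)=\frac\pi2+\frac12Z_j+O(r^{-1})$ for $j=0,1$. The real
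and imaginary parts of the identity are now \eqref{dr} and \eqref{ds}.
\end{proof}

By Taylor's formula, for every function $\chi$ of bounded $C^2$ norm,
\begin{equation}\label{test}
r_{j+1}\chi(\sigma_{j+1})-r_j\chi(\sigma_j)
=\pi(a\chi'-a'\chi)(\sigma_j)+\tfrac12\chi'(\sigma_j)(Z_j+Z_{j+1})+O(r_j^{-1}).
\end{equation}

Extend $r_j$ and $\sigma_j$ to piecewise linear functions $r(s)$ and $\sigma(s)$
of a real index $s\ge0$. By \eqref{ds}, $\sigma$ is strictly increasing while $r$
is large. The kicks will resonate at the angles
\[
\vartheta_m=(m+\tfrac12)\pi,\qquad\text{where}\qquad a(\vartheta_m)=1,\quad
a'(\vartheta_m)=(-1)^mb .
\]
For $m=0,1,\dots$, define $s_m$ by $\sigma(s_m)=\vartheta_m$, and set
\[
j_m=\lceil s_m\rceil,\qquad R_m=r(s_m),\qquad\phi_m=\omega R_m+(-1)^m2\pi s_m .
\]
Thus $s_0=0$, $R_0=\xi$ and $\phi_0=\omega\xi$. The phases $\phi_m$ are real
numbers and are not reduced modulo $2\pi$.

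\begin{lemma}\label{apriori}
If $R=R_m$ is large, then $s_{m+1}$ is defined, $s_{m+1}-s_m\asymp R$,
$R_{m+1}=R+O(R^{1/2})$, and
\[
r_j\asymp R,\qquad\sigma_{j+1}-\sigma_j\asymp R^{-1}\qquad
(\lfloor s_m\rfloor\le j\le j_{m+1}).
\]
As long as $R_0,\dots,R_m$ are large, $s_{m+1}$, $R_{m+1}$ and $\phi_{m+1}$ are
continuous in $\xi$.
\end{lemma}

\begin{proof}
The quantity $r_ja(\sigma_j)$ is $R+O(1)$ at $j=\lfloor s_m\rfloor$. By
\eqref{test} with $\chi=a$, it changes by $O(r_j^{-1/2})$ at each step. While it
stays in $[R/2,2R]$, we have $r_j\asymp R$, and \eqref{ds} gives
$\sigma_{j+1}-\sigma_j\asymp R^{-1}$. So $\sigma$ advances by $\pi$ in
$\asymp R$ steps, during which $r_ja(\sigma_j)$ changes by only $O(R^{1/2})$.
This proves the estimates. The last claim holds because $r$ and $\sigma$ are
jointly continuous in $(s,\xi)$ and $\sigma$ is strictly increasing in $s$.
\end{proof}

\section{The oscillating terms}\label{s3}

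\subsection{The sum of the kicks}

Put $\gamma=3^{1/3}\Gamma(\frac43)/\pi$ and
$\kappa=\eps\gamma\sqrt{2\pi/\omega}\ne0$, and define
\[
X_m=\kappa R_m^{1/6}\sin\Big(\phi_m-\frac\pi4+(-1)^m\frac\pi6\Big),\qquad
Y_m=\kappa R_m^{1/6}\sin\Big(\phi_m-\frac\pi4-(-1)^m\frac\pi6\Big).
\]

\begin{lemma}\label{sum}
If $R=R_m$ is large and $\chi$ is a real function of bounded $C^1$ norm, then
\[
\sum_{j_m\le j<j_{m+1}}\chi(\sigma_j)Z_j
=\chi(\vartheta_m)X_m+\chi(\vartheta_{m+1})Y_{m+1}+O(R^{1/10}).
\]
\end{lemma}

\begin{proof}
Let $T_j=\chi(\sigma_j)r_j^{-1/2}e^{i\omega r_j}$. By \eqref{bessel},
\[
\chi(\sigma_j)Z_j=\eps\sqrt{2\pi/\omega}\,
\operatorname{Im}\big(e^{-i\pi/4}T_j\big)+O(R^{-3/2}).
\]
So it is enough to show that
\begin{equation}\label{T}
\sum_{j_m\le j<j_{m+1}}T_j=\gamma e^{(-1)^mi\pi/6}
\Big(\chi(\vartheta_m)R_m^{1/6}e^{i\phi_m}
+\chi(\vartheta_{m+1})R_{m+1}^{1/6}e^{i\phi_{m+1}}\Big)+O(R^{1/10}).
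\end{equation}
Since $\omega b=2$, equation \eqref{dr} becomes
\begin{equation}\label{phase}
\omega r_{j+1}-\omega r_j=-2\pi\sin\sigma_j+O(R^{-1}).
\end{equation}
Let $L=\lceil R^{7/10}\rceil$. We treat separately the first $L$ terms, the last
$L$ terms, and the rest.

\emph{Step 1. The first $L$ terms.} Let $j=j_m+k$ with $0\le k<L$. Then
$r_j=R(1+O(R^{-3/10}))$ and $\sigma_j-\vartheta_m=O(R^{-3/10})$. Hence \eqref{ds}
gives $\sigma_{j+1}-\sigma_j=\frac\pi R+O(R^{-13/10})$, and so
\[
\sigma_j-\vartheta_m=\frac{\pi k}R+O(R^{-3/5}).
\]
Let $\Theta_j=\omega r_j+(-1)^m2\pi j$. By \eqref{phase},
\[
\Theta_{j+1}-\Theta_j=(-1)^m2\pi\big(1-\cos(\sigma_j-\vartheta_m)\big)+O(R^{-1})
=(-1)^m\frac{\pi^3k^2}{R^2}+O(R^{-9/10}).
\]
The first equality also applies to the step containing $s_m$, where it gives
$\Theta_{j_m}=\phi_m+O(R^{-1})$. Summing over $k$, we find
\[
\Theta_j=\phi_m+(-1)^m\lambda k^3+O(R^{-1/5}),\qquad\lambda=\frac{\pi^3}{3R^2}.
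\]
Since $e^{i\omega r_j}=e^{i\Theta_j}$, it follows that
\[
T_j=R^{-1/2}\chi(\vartheta_m)e^{i\phi_m}e^{(-1)^mi\lambda k^3}+O(R^{-7/10}).
\]
The $L$ error terms add up to $O(1)$. The sum
$\sum_{0\le k<L}e^{\pm i\lambda k^3}$ differs from
$\int_0^Le^{\pm i\lambda y^3}dy$ by at most $\lambda L^3=O(R^{1/10})$. An
integration by parts bounds the integral over $[L,\infty)$ by
$C/(\lambda L^2)=O(R^{3/5})$. Finally,
\[
\int_0^\infty e^{\pm i\lambda y^3}dy
=\Gamma(\tfrac43)\lambda^{-1/3}e^{\pm i\pi/6}=\gamma R^{2/3}e^{\pm i\pi/6}.
\]
So these terms give the first main term of \eqref{T}, with error $O(R^{1/10})$.

\emph{Step 2. The last $L$ terms.} The computation of Step 1 applies with $m+1$
in place of $m$ and $j=j_{m+1}+k$, $-L\le k<0$. Now
$(-1)^{m+1}k^3=(-1)^m|k|^3$, so we obtain the second main term of \eqref{T}, with
the same error.

\emph{Step 3. The other terms.} Here $\sigma_j$ is at distance at least
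$cR^{-3/10}$ from $\vartheta_m$ and $\vartheta_{m+1}$, so
$|\sin\sigma_j|\le1-cR^{-3/5}$. There are $O(R^{2/5})$ indices with
$|\sin\sigma_j|<R^{-3/5}$, and they contribute $O(R^{-1/10})$. The remaining
indices form two blocks of consecutive integers. On each block $\sin\sigma_j$ is
monotone, has constant sign, and is at distance at least $cR^{-3/5}$ from
$\mathbb Z$. Write
\[
T_j=A_je^{i\Phi_j},\qquad\Phi_j=-2\pi\sum_{j_m\le l<j}\sin\sigma_l .
\]
Then $A_j=O(R^{-1/2})$. By \eqref{phase} and Lemma \ref{apriori},
$A_{j+1}-A_j=O(R^{-3/2})$. Lemma \ref{KL} now bounds the sum over each block by
$CR^{3/5}R^{-1/2}=CR^{1/10}$.
\end{proof}

\subsection{The map from one resonance to the next}

Define
\[
P_m=R_m+(-1)^mbX_m,\qquad
U_m=\int_{\vartheta_m}^{\vartheta_{m+1}}\frac{d\sigma}{a(\sigma)^2},\qquad
\Lambda_m=\frac4b-2(-1)^mU_m .
\]
Then $P_m=R_m+O(R_m^{1/6})$, and $P_m$ is continuous in $\xi$. The constant
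$\Lambda_m$ depends only on the parity of $m$. It is clearly positive for odd
$m$. It is also positive for even $m$, because then
\[
bU_m=\int_{-\pi/2}^{\pi/2}\frac{b\,d\theta}{(1+b\cos\theta)^2}
<\int_{-\pi/2}^{\pi/2}\frac{d\theta}{1+\cos\theta}=2 .
\]

\begin{lemma}\label{map}
If $R_m$ is large, then
\begin{align}
\phi_{m+1}&=-\phi_m+\Lambda_mP_m+O(P_m^{1/10}),\label{M1}\\
P_{m+1}&=P_m+(-1)^{m+1}\sqrt3\,b\kappa\,P_m^{1/6}
\sin\Big(\phi_{m+1}-\frac\pi4\Big)+O(P_m^{1/10}).\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(R_m^{1/10})$. Suppose that $a\chi'-a'\chi$
is a constant $w$, and sum \eqref{test} over $j_m\le j<j_{m+1}$. Replacing
$\frac12(Z_j+Z_{j+1})$ by $Z_j$ changes the sum by $O(1)$, since
$\chi'(\sigma_{j+1})-\chi'(\sigma_j)=O(R_m^{-1})$. So Lemma \ref{sum}, applied to
$\chi'$, gives
\begin{equation}\label{master}
R_{m+1}\chi(\vartheta_{m+1})-R_m\chi(\vartheta_m)\approx
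\pi w(s_{m+1}-s_m)+\chi'(\vartheta_m)X_m+\chi'(\vartheta_{m+1})Y_{m+1}.
\end{equation}
Only the $C^2$ norm of $\chi$ near $[\vartheta_m,\vartheta_{m+1}]$ enters here.

First take $\chi=a$, so that $w=0$. We get
\begin{equation}\label{RP}
R_{m+1}\approx P_m-(-1)^mbY_{m+1}.
\end{equation}
Hence $P_{m+1}\approx P_m+(-1)^{m+1}b(X_{m+1}+Y_{m+1})$. This is \eqref{M2},
because
\[
X_{m+1}+Y_{m+1}=\sqrt3\,\kappa R_{m+1}^{1/6}\sin\Big(\phi_{m+1}-\frac\pi4\Big),
\qquad R_{m+1}^{1/6}=P_m^{1/6}+O(1).
\]

Next take $\chi(\sigma)=a(\sigma)\int_{\vartheta_m}^\sigma a^{-2}$, so that
$w=1$. The pair $(\chi,\chi')$ equals $(0,1)$ at $\vartheta_m$ and
$(U_m,\,1-(-1)^mbU_m)$ at $\vartheta_{m+1}$. Thus \eqref{master} and \eqref{RP}
give
\[
\pi(s_{m+1}-s_m)\approx U_mP_m-(X_m+Y_{m+1}).
\]
On the other hand, \eqref{RP} and the definition of $P_m$ give
\[
\omega(R_m+R_{m+1})\approx\frac4bP_m-2(-1)^m(X_m+Y_{m+1}).
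\]
Insert both relations into
$\phi_m+\phi_{m+1}=\omega(R_m+R_{m+1})-(-1)^m2\pi(s_{m+1}-s_m)$.
The terms $X_m+Y_{m+1}$ cancel, and \eqref{M1} remains.
\end{proof}

\section{Existence of unbounded solutions}\label{s4}

Put $P_{-1}=\xi$. By the definition of $P_0$ and by \eqref{M2}, we have for
$m\ge0$
\begin{equation}\label{M3}
P_m=P_{m-1}+K_mP_{m-1}^{1/6}S_m(\phi_m)+O(P_{m-1}^{1/10}).
\end{equation}
Here $K_0=b|\kappa|$ and
$S_0(\phi)=\operatorname{sgn}(\kappa)\sin(\phi-\frac\pi{12})$, while for $m\ge1$
we have $K_m=\sqrt3\,b|\kappa|$ and
$S_m(\phi)=(-1)^m\operatorname{sgn}(\kappa)\sin(\phi-\frac\pi4)$.

Call a closed interval of length $\pi/3$ \emph{$m$-admissible} if $S_m$ increases
on it from $\frac12$ to $1$. Every interval of length $3\pi$ contains an
$m$-admissible one.

\begin{lemma}\label{nest}
There are compact intervals $\J_0\supset\J_1\supset\cdots$ of values of $\xi$,
large numbers $Q_0<Q_1<\cdots$ and a constant $C_1$ such that, for every $m\ge0$:
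\begin{enumerate}
\item[(i)] $\phi_m$ maps $\J_m$ onto an $m$-admissible interval;
\item[(ii)] $Q_m\le P_{m-1}\le Q_m+C_1Q_m^{1/10}$ on $\J_m$;
\item[(iii)] $Q_{m+1}-Q_m\asymp Q_m^{1/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi_0=\omega\xi$, we can choose $\J_0$ satisfying (i) with
$Q_0=\min\J_0$ as large as we wish. Then (ii) holds for any $C_1\ge1$.

Suppose that $\J_m$ and $Q_m\ge Q_0$ satisfy (i) and (ii). By \eqref{M3}, on
$\J_m$ we have
\begin{equation}\label{Pm}
P_m=Q_m+K_mQ_m^{1/6}S_m(\phi_m)+O(Q_m^{1/10}),
\end{equation}
and $S_m(\phi_m)$ runs over exactly $[\frac12,1]$. In particular $R_m$ is large,
so $\phi_{m+1}$ is defined and continuous on $\J_m$. Since $\phi_m$ varies by
only $\pi/3$, relations \eqref{M1} and \eqref{Pm} show that the range of
$\phi_{m+1}$ has length at least
\[
\tfrac12\Lambda_mK_mQ_m^{1/6}-O(Q_m^{1/10})>3\pi .
\]
By the intermediate value theorem, $\phi_{m+1}$ maps some compact interval
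$\J_{m+1}\subset\J_m$ onto an $(m+1)$-admissible interval. Let
$Q_{m+1}=\min_{\J_{m+1}}P_m$. Then \eqref{Pm} gives (iii), and also
$P_m\le2Q_{m+1}$ on $\J_{m+1}$.

On $\J_{m+1}$ each of $\phi_m$ and $\phi_{m+1}$ varies by at most $\pi/3$. So
\eqref{M1} shows that $P_m$ varies there by at most $C_1Q_{m+1}^{1/10}$, which is
(ii). This constant $C_1$ depends only on $\Lambda_0$, $\Lambda_1$ and the
constant in \eqref{M1}. We may therefore fix $C_1$ first, and then take $Q_0$ so
large that all the steps above are valid for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\xi\in\bigcap_m\J_m$. By (iii), $Q_{m+1}^{5/6}-Q_m^{5/6}\asymp1$. Hence
$R_m\asymp Q_m\asymp m^{6/5}$ for large $m$. Lemma \ref{apriori} then gives
$s_m\asymp m^{11/5}$, and so $r_j\asymp j^{6/11}$ for large $j$. By Step 1 of the
proof of Lemma \ref{step}, $t_j\asymp j$ for large $j$, and
$(x^2+\dot x^2)^{1/2}=r_j+O(1)$ on $[t_j,t_{j+1}]$. Thus
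$|x(t)|+|\dot x(t)|\asymp t^{6/11}$ for large $t$.
\end{proof}

\section{Existence of invariant curves}\label{s5}

We now assume the hypotheses of Theorem \ref{B}, and constants may depend on
$n$, $f$ and $p$. All solutions are global, because $f$ is bounded. We use the
following theorem of Moser \cite{Mo}, in the $C^5$ form due to R\"ussmann
\cite{Ru}. A \emph{circle} means a simple closed curve going round the cylinder
$\mathbb S^1\times\mathbb R$, where $\mathbb S^1=\mathbb R/2\pi\mathbb Z$.

\begin{twist}
There is $\delta>0$ with the following property. Let
$(\varphi,v)\mapsto(\varphi+v+G_1,\,v+G_2)$ be a $C^5$ map from
$\mathbb S^1\times[0,1]$ to the cylinder, with
$\|G_1\|_{C^5}+\|G_2\|_{C^5}<\delta$. If every circle in
$\mathbb S^1\times[0,1]$ meets its image, then the map has an invariant circle.
\end{twist}

\subsection{Exchange of time and angle}

Since $\int_0^{2\pi}pe^{int}dt=0$, the equation $\ddot q+n^2q=p$ has a
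$2\pi$-periodic solution $q\in C^{11}$. Let $V(x)=\int_0^xf$, and put
\[
x=\frac rn\cos n\theta+q(t),\qquad\dot x=-r\sin n\theta+\dot q(t).
\]
With the action $I=r^2/2$, the system has Hamiltonian $H=I+V(x)$, and
\[
\dot\theta=D:=1+\frac{f(x)\cos n\theta}{nr}.
\]
For large $r$ we can take $\theta$ as time and $I=I(H,t,\theta)$ as Hamiltonian,
so that $dt/d\theta=\partial_HI$ and $dH/d\theta=-\partial_tI$. Set
$\rho=\sqrt{2H}$ and $\tau=t-\theta$. Regard $r$, $x$ and $W=V(x)=H-I$ as
functions of $(\rho,\tau,\theta)$. The equations become
\begin{equation}\label{W}
\frac{d\rho}{d\theta}=\frac{W_\tau}\rho,\qquad
\frac{d\tau}{d\theta}=-\frac{W_\rho}\rho .
\end{equation}

Let $\F_k(\nu)$ be the class of functions of $(\rho,\tau,\theta)$, defined for
large $\rho$ and $2\pi$-periodic in $\tau$ and $\theta$, whose derivatives in
$(\rho,\tau)$ of orders $0,\dots,k$ are continuous and $O(\rho^{-\nu})$. No
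derivative in $\theta$ is required. Write $\nabla=(\partial_\rho,\partial_\tau)$,
and let $[\,\cdot\,]$ denote the mean over $\theta$.

\begin{lemma}\label{LW}
We have $\nabla W\in\F_{10}(0)$. Moreover
$[W_\rho]\to\mu:=(f_+-f_-)/(n\pi)\ne0$ as $\rho\to\infty$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
The relation $\rho^2=r^2+2V(x)$, with $x=\frac rn\cos n\theta+q(\tau+\theta)$,
gives $r=\rho+O(1)$ and
\[
r_\rho=\frac\rho{rD},\qquad r_\tau=-\frac{f(x)\dot q}{rD},\qquad r_\theta=O(1).
\]
So $\nabla r\in\F_0(0)$. If $\nabla r\in\F_{k-1}(0)$ with $k\le10$, then
$\nabla x\in\F_{k-1}(0)$. Hence $f(x)$, $\rho/r$, $1/r$ and $1/D$ lie in
$\F_k(0)$, and so does $\nabla r$. By induction,
$\nabla W=f(x)\nabla x\in\F_{10}(0)$.

We also have $W_\rho=\frac1nf(x)\cos n\theta+O(\rho^{-1})$ and
$x_\theta=-\rho\sin n\theta+O(1)$. On a compact interval where
$\sin n\theta\ne0$ and $\pm\cos n\theta>0$,
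\[
\int(f(x)-f_\pm)\cos n\theta\,d\theta
=-\frac1\rho\int\cot n\theta\;\partial_\theta\big(V(x)-f_\pm x\big)\,d\theta
+O(\rho^{-1}).
\]
On such an interval $V(x)-f_\pm x=o(\rho)$, so an integration by parts shows that
the right side tends to $0$. Finitely many such intervals fill $[0,2\pi]$ up to
an arbitrarily small measure. Thus $[W_\rho]\to(2f_+-2f_-)/(2\pi n)$.
\end{proof}

This is where the hypothesis on $p$ matters. The forcing has been absorbed into
the bounded shift $q$, so differentiation in $\tau$ costs no power of $\rho$.

\subsection{A nearly integrable system}

\begin{lemma}\label{NF}
There are coordinates $(E,\varphi)$ on the region of large $\rho$, depending
$2\pi$-periodically on $\theta$, with $E/\rho\to1$ uniformly, in which \eqref{W}
reads
\[
\frac{d\varphi}{d\theta}=\alpha(E)+F_1,\qquad\frac{dE}{d\theta}=F_2 .
\]
Here $E\alpha(E)\to-\mu$, $\alpha\in\F_6(1)$ and $F_1,F_2\in\F_5(5)$, the classes
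being taken in the variables $(E,\varphi,\theta)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $X_u=\rho^{-1}(u_\tau\partial_\rho-u_\rho\partial_\tau)$ be
the vector field with Hamiltonian $u$. Suppose that
$W=W_0(\rho,\tau)+W_1(\rho,\tau,\theta)$, where $\nabla W_0\in\F_k(0)$ and
$\nabla W_1\in\F_k(\nu)$ with $\nu\ge0$. Let
$S=\int_0^\theta(W_1-[W_1])\,d\theta$, and let $\Psi_s$ be the flow of $X_S$ with
$\theta$ frozen. Then $\nabla S,\nabla S_\theta\in\F_k(\nu)$, and
$\Psi_s-\mathrm{id}\in\F_k(\nu+1)$ uniformly for $|s|\le1$. The canonical
substitution $\Psi_1$ gives the new Hamiltonian
\[
W\circ\Psi_1-\int_0^1S_\theta\circ\Psi_s\,ds
=W_0+[W_1]+\int_0^1\big(X_SW-(1-s)X_SS_\theta\big)\circ\Psi_s\,ds .
\]
The last integral lies in $\F_k(\nu+1)$. So the same situation recurs with
$(k-1,\nu+1)$ in place of $(k,\nu)$.

Start from $W_0=0$ and $(k,\nu)=(10,0)$, and make four steps. We reach
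$\nabla W_0\in\F_6(0)$ and $\nabla W_1\in\F_6(4)$. The new $W_0$ differs from the
original $[W]$ by a function with gradient $O(\rho^{-1})$. Hence
$\partial_\rho W_0\to\mu$ uniformly.

\emph{Step 2.} Put $E=W_0/\mu$. Since $E_\rho\to1$, we can solve for
$\rho=\rho(E,\tau)$. The function $A=\rho\rho_E/E$ lies in $\F_6(0)$ and tends to
$1$. Let $\bar A(E)$ be its mean over $\tau$, and define
\[
\varphi=\frac1{\bar A(E)}\int_0^\tau A(E,\tau')\,d\tau',\qquad
\alpha(E)=-\frac\mu{E\bar A(E)} .
\]
Along $X_{W_0}$ the variable $E$ is constant and $d\tau/d\theta=-\mu/(EA)$, so
$d\varphi/d\theta=\alpha(E)$. The map $(\rho,\tau)\mapsto(E,\varphi)$ and its
inverse have bounded derivatives of orders $1$ to $6$. They therefore carry
$X_{W_1}\in\F_6(5)$ to a vector field in $\F_5(5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $E\alpha(E)\to-\mu\ne0$, the mean value theorem on $[E,2E]$ gives
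arbitrarily large $E_0$ with $|\alpha'(E_0)|\asymp E_0^{-2}$. Let
\[
M=\lceil E_0^{13/4}\rceil,\qquad\lambda=\frac1{2\pi M\alpha'(E_0)},\qquad
\text{so that}\quad|\lambda|\asymp E_0^{-5/4}.
\]
Substitute $E=E_0+\lambda v$, $\varphi=\alpha(E_0)\theta+w$ and
$\theta=2\pi Ms$. For $|v|\le10$, Lemma \ref{NF} gives
\[
\frac{dw}{ds}=v+O(M\lambda^2E_0^{-1})+O(ME_0^{-5}),\qquad
\frac{dv}{ds}=O(M|\lambda|^{-1}E_0^{-5}).
\]
These bounds hold in the $C^5$ norm in $(w,v)$, uniformly in $s$, and each error
is $O(E_0^{-1/4})$. So for $|v|\le9$ the map from $\theta=0$ to $\theta=2\pi M$
is $O(E_0^{-1/4})$-close in $C^5$ to
\[
(\varphi,v)\mapsto(\varphi+\beta+v,\,v),
\]
with a constant $\beta\in[0,2\pi)$. In the coordinates $(\rho,\tau)$ this map
comes from a Hamiltonian flow on the cylinder, so it preserves
$\oint\rho^2d\tau$. Hence every circle meets its image. For large $E_0$, Moser's
theorem on the annulus $0\le v+\beta\le1$ gives an invariant circle.

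The trajectories through this circle form an invariant tube, periodic in
$\theta$, on which $r=(1+o(1))E_0$. Suppose a solution had $r<E_0/2$ at one time
and $r>2E_0$ at another. While passing between these levels it would solve
\eqref{W} and cross the tube, contrary to uniqueness. Since $E_0$ can be taken
arbitrarily large, $r$ is bounded along every solution. So are $x$ and $\dot x$.
\end{proof}

\section{Appendix}

The following is the Kusmin--Landau inequality with weights.

\begin{lemma}\label{KL}
Let $j$ run over a finite block of consecutive integers, and let $0<\eta<\pi$.
Suppose that the real numbers $\delta_j=\Phi_{j+1}-\Phi_j$ are monotone in $j$,
have constant sign, and satisfy $\eta\le|\delta_j|\le2\pi-\eta$. Then, with an
absolute constant $C$,
\[
\Big|\sum_jA_je^{i\Phi_j}\Big|\le\frac C\eta
\Big(\max_j|A_j|+\sum_j|A_{j+1}-A_j|\Big).
\]
\end{lemma}

\begin{proof}
We have $e^{i\Phi_j}=B_j(e^{i\Phi_{j+1}}-e^{i\Phi_j})$, where
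$B_j=-\frac12-\frac i2\cot\frac{\delta_j}2$. The sequence $\cot(\delta_j/2)$ is
monotone and $O(\eta^{-1})$. So both the maximum and the total variation of $B_j$
are $O(\eta^{-1})$. Summation by parts gives the claim.
\end{proof}

\end{document}
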